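# Large-scale Lipschitz estimates and maximal regularity for stationary Mean Field Games with arbitrary power coupling

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider stationary second order Mean Field Games with viscosity $\varepsilon$, a convex Hamiltonian of degree $\gamma>1$ and coupling $m^\alpha$. For all $\alpha$, $\gamma$ and all dimensions $d\ge3$, the equilibrium satisfies averaged Lipschitz bounds at every scale larger than $\varepsilon$, and below that scale it concentrates at most at the self-similar rate. The constants do not depend on $\varepsilon$. We deduce maximal regularity for the system with no restriction on the exponents, and Hölder continuity of the value function whenever $\gamma>2$. In a range containing the known range of smoothness, we obtain Lipschitz bounds that are uniform in the viscosity.

## 1. Introduction

This paper concerns the ergodic Mean Field Games system of Lasry and Lions [LL],

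$$
\begin{cases}
-\varepsilon\Delta u+H(Du)+\lambda=m^\alpha+b(x) &\text{in }\mathbb T^d,\\
-\varepsilon\Delta m-\operatorname{div}(m\,DH(Du))=0 &\text{in }\mathbb T^d,\\
m\ge0,\quad \int m=1,\quad \int u=0 .
\end{cases}\tag{1.1}
$$

Here $\alpha>0$, $0<\varepsilon\le1$, $b\in C^2(\mathbb T^d)$, and $H$ is convex and homogeneous of degree $\gamma>1$. The model case is $H(p)=|p|^\gamma/\gamma$. We set

$$\gamma'=\tfrac{\gamma}{\gamma-1},\qquad d_*=2+\gamma'\big(1+\tfrac1\alpha\big).$$

Weak solutions of such systems exist in great generality [CGPT, MS]. For $H=|p|^2$ they are smooth, by the Hopf–Cole transform [CLLP]. Otherwise smoothness was obtained for $\alpha<\gamma'/d$ in [PV] and for $\alpha<\gamma'/(d-\gamma')$ in [C]. Goffi and Pediconi [GP] reached $d<d_*$, that is, $\alpha(d-2-\gamma')<\gamma'$. They combine an a priori bound on $m^\alpha$ with maximal $L^q$-regularity for the first equation. That property requires $q>d/\gamma'$ [CG], so the method gives nothing when $d>d_*$. The survey [G] lists this regime as open.

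We ask what regularity remains when $d>d_*$, and which bounds survive as $\varepsilon\to0$. One estimate answers both questions. Let $\langle f\rangle_B$ denote the mean of $f$ over $B$. We prove that for **all** $d\ge3$, $\gamma>1$ and $\alpha>0$ there is $q>d_*/\gamma'$ such that

$$
\Big\langle\big(\varepsilon|D^2u|+|Du|^\gamma+m^\alpha\big)^q\Big\rangle_{B_r(x)}^{1/q}\le C\Big(1+\frac\varepsilon r\Big)^{\gamma'}\qquad\text{for all }x\text{ and }0<r\le1,\tag{1.2}
$$

with $C$ independent of $\varepsilon$. For $r\ge\varepsilon$ this is a Lipschitz estimate. For $r\le\varepsilon$ the rate $r^{-\gamma'}$ is the one left invariant by the scaling of the system.

The argument begins with the Bochner identity integrated against $m$, as in the second order estimates of [GPV, GP] and the adjoint method [E]. It controls $m|Du|^{\gamma-2}|D^2u|^2$. The first equation gives

$$\varepsilon\sqrt d\,|D^2u|\ge|H(Du)+\lambda-m^\alpha-b|,$$

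so the identity also bounds the distance from the first order relation $H(Du)+\lambda=m^\alpha+b$. This closes a Caccioppoli inequality that is uniform in $\varepsilon$.

Our first main estimate, Theorem 3.1, rests on the following observation. If the density on a ball is much larger than scaling allows, then the rescaled viscosity is small. The solution is then close to one of the first order system, which is a scalar equation of $p$-Laplace type and is regular in every dimension. Thus concentration faster than the self-similar rate is impossible. The reduction of first order systems to an elliptic equation goes back to P.-L. Lions, see [M]. The transfer of regularity from a limit problem follows Avellaneda and Lin [AL], and the excess decay scheme is classical [Gi].

Our second main estimate, Theorem 3.2, treats the opposite regime, where the density is small. It then counts the balls belonging to neither regime, which gives (1.2).

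As an application, (1.1) always has a unique strong solution, and $u$ is Hölder continuous if $\gamma>2$. If $d\le d_*+\delta$ for a certain $\delta>0$, the solution is classical and $\|Du\|_\infty+\|m\|_\infty$ is bounded uniformly in $\varepsilon$. This covers all $\alpha$ and $\gamma$ when $d=3$. We do not decide whether solutions are classical in higher dimensions. Theorem 4.2 reduces that question to a Liouville property.

*Plan of the paper.* Section 2 contains the scaling, the integral identities and two facts on limiting equations. The a priori estimates are stated and proved in Section 3, and applied to (1.1) in Section 4.

## 2. Preliminaries

### 2.1. Setting and scaling

Throughout, $d\ge3$, $B_r=B_r(0)$ and $\langle f\rangle_r=\langle f\rangle_{B_r}$. We assume:

**(H)** $H\in C^3(\mathbb R^d\setminus\{0\})$ is positively homogeneous of degree $\gamma>1$, and $D^2H(p)>0$ for $p\neq0$.

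Then $H\in C^1(\mathbb R^d)$ is convex, $H\asymp|p|^\gamma$ and $D^2H\asymp|p|^{\gamma-2}I$. For approximation purposes we allow a class of couplings.

**(V)** $V\in C^{1,1}_{\rm loc}(0,\infty)$ is positive, $\Lambda^{-1}\le mV'/V\le\Lambda$ and $|m^2V''|\le\Lambda V$.

We put $V(0)=0$, and call $V$ *normalized* if $V(1)=1$. Normalized couplings form a compact set in $C^1_{\rm loc}(0,\infty)$. Unless stated otherwise, $c$ and $C$ are positive constants depending only on $d,H,\Lambda$.

We study the local system

$$
-\varepsilon\Delta u+H(Du)=V(m)+b,\qquad -\varepsilon\Delta m-\operatorname{div}(m\,DH(Du))=0 .\tag{2.1}
$$

A *classical solution* has $u\in C^2$ and $0<m\in C^1$, and solves the second equation weakly. We abbreviate

$$s=|Du|,\quad h=H(Du),\quad a=DH(Du),\quad V=V(m),\quad w=\sqrt{mV(m)} .$$

Let $\Psi(t)=tV^{-1}(t)$, so that $w^2=\Psi(V)$. For $K\ge1$ we have $K\Psi(t)\le\Psi(Kt)\le K^{1+\Lambda}\Psi(t)$. If $V$ is normalized, both $m$ and $V$ are at most $1+w^2$.

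The *$(x,r,t)$-rescaling* of a solution is

$$\tilde u(y)=\frac{u(x+ry)}{r\,t^{1/\gamma}},\qquad \tilde m(y)=\frac{m(x+ry)}{V^{-1}(t)} .$$

It solves (2.1) with

$$
\tilde\varepsilon=\frac{\varepsilon}{r\,t^{1/\gamma'}},\qquad \tilde V(\mu)=\frac{V(V^{-1}(t)\mu)}{t},\qquad \tilde b(y)=\frac{b(x+ry)}t .
$$

The coupling $\tilde V$ is normalized and satisfies (V), and $\tilde w^2=w^2/\Psi(t)$. If $r\le1$, then $\|\tilde b\|_{C^2}\le\|b\|_{C^2}/t$.

### 2.2. Integral identities

Define

$$Q=m\,s^{\gamma-2}|D^2u|^2\,\mathbf 1_{\{s>0\}}+V\,\frac{|Dm|^2}{m},$$

and note that $|Dw|^2\le CQ$.

**Lemma 2.1.** *Let $(u,m)$ be a classical solution and $0\le\varphi\in C^2_c$. Put $P=V+b$ and $j=\varepsilon Dm+ma$. If $G\in C^2(\mathbb R^d)$ and $z=G(Du)$, then*

$$
\varepsilon\int\varphi m\operatorname{Tr}\big(D^2G(Du)(D^2u)^2\big)=\int\varphi m\,DG(Du)\cdot DP+\int(zj-\varepsilon mDz)\cdot D\varphi .\tag{2.2}
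$$

*Moreover, for every constant $b_0$,*

$$
c\int\varphi Q\le\int Z\cdot D\varphi+\int\Pi\,\Delta\varphi+\int m\,\Delta\big((b-b_0)\varphi\big),\tag{2.3}
$$

*where $Z=m(\Delta u\,a-2D^2u\,a)$ and $\Pi=\int_0^mV(\mu)\,d\mu+b_0m-mh$.*

*Proof.* Since $\Delta u\in C^1$, we have $u\in W^{3,q}_{\rm loc}$ for all finite $q$. Differentiating the first equation gives

$$\varepsilon\Delta z-a\cdot Dz=\varepsilon\operatorname{Tr}\big(D^2G\,(D^2u)^2\big)-DG\cdot DP .$$

Multiplying by $\varphi m$ and using $\operatorname{div}j=0$, we obtain (2.2).

Next take for $G$ mollifications of $H$, and pass to the limit with Fatou's lemma. Since $\operatorname{div}j=0$,

$$\int\varphi m\,a\cdot DP=-\varepsilon\int\varphi\,Dm\cdot DP-\int Pj\cdot D\varphi .$$

Also $(h-P)j=\varepsilon\big((h-P)Dm+m\Delta u\,a\big)$, because $h-P=\varepsilon\Delta u$. After division by $\varepsilon$,

$$c\int\varphi Q\le\int m(\Delta u\,a-Dh)\cdot D\varphi+\int(h-P)Dm\cdot D\varphi-\int\varphi\,Dm\cdot Db .$$

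Integrating the last two terms by parts and using $Dh=D^2u\,a$ gives (2.3). ∎

Two pointwise bounds will be used repeatedly. The second follows from $\varepsilon\Delta u\ge h/2$ on the indicated set:

$$
|Z|\le CQ^{1/2}(mh)^{1/2},\qquad\qquad m\,h^{1+2/\gamma'}\le C\varepsilon^2Q\quad\text{on }\{h>2(V+|b|)\}.\tag{2.4}
$$

**Lemma 2.2** (Caccioppoli inequality). *Let $(u,m)$ be a classical solution in $B_1$ and $\rho<1$. Then*

$$
\int_{B_\rho}(Q+mh)\le C_\rho\int_{B_1}m\big(V+\varepsilon^{\gamma'}+\|b\|_{C^2}\big),\qquad \int_{B_\rho}h\le C_\rho\int_{B_1}\big(V+\varepsilon^{\gamma'}+\|b\|_{C^2}\big).
$$

*Proof.* Let $\eta\in C_c^\infty(B_1;[0,1])$ equal $1$ on $B_\rho$. Take $\varphi=\eta^{2+\gamma'}$ and $b_0=0$ in (2.3). By (2.4) and Young's inequality,

$$\int\eta^{2+\gamma'}Q\le C_\rho\int\eta^{\gamma'}m\,(h+V+\|b\|_{C^2}).$$

For each $\sigma>0$ we have the pointwise bound

$$\eta^{\gamma'}mh\le\sigma\eta^{2+\gamma'}Q+C_\sigma\, m\,(V+|b|+\varepsilon^{\gamma'}).$$

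This is clear where $h\le2(V+|b|)$, or where $\eta^{\gamma'}h\le C_\sigma\varepsilon^{\gamma'}$. At the remaining points it follows from (2.4). Choosing $\sigma$ small proves the first estimate. For the second, test the first equation with $\eta^{\gamma'}$ and use Young's inequality. ∎

### 2.3. Two limiting equations

When $\varepsilon=0$ and $b=0$, system (2.1) formally reduces to

$$
\operatorname{div}\mathcal A(Du)=0,\qquad \mathcal A(p)=V^{-1}(H(p))\,DH(p).\tag{2.5}
$$

Let $V$ be normalized and $g(s)=V^{-1}(s^\gamma)s^{\gamma-1}$. Then $g(1)=1$, $\gamma-1\le sg'/g\le C$, $D\mathcal A(p)\asymp g(|p|)|p|^{-1}I$ and $\Psi(H(p))\asymp|p|g(|p|)$. These are the structure conditions of Lieberman's interior $C^{1,\sigma}$ estimate [Lie, Theorem 1.7 and Lemma 5.1], which here reads as follows.

**Proposition 2.3.** *There are $C_0\ge1$ and $\sigma_0\in(0,1)$, depending only on $d,H,\Lambda$, with the following property. If $V$ is normalized and $u$ is a weak solution of (2.5) in $B_1$ with $\langle\Psi(H(Du))\rangle_1\le1$, then*

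$$H(Du(x))\le C_0,\qquad|Du(x)-Du(0)|\le C_0|x|^{\sigma_0}\qquad\text{for }x\in B_{1/4}.$$

When $m=0$ and $b=0$ we meet a known Liouville property, cf. [Lio].

**Lemma 2.4.** *If $\Delta u=H(Du)$ in $\mathbb R^d$ and $Du$ is bounded, then $u$ is constant.*

*Proof.* By elliptic estimates, $Du$ is bounded in $C^{2,\sigma}(\mathbb R^d)$ for some $\sigma>0$. Passing to a limit of translates, we may assume that $s$ attains its supremum. Since $\Delta s^2-a\cdot Ds^2=2|D^2u|^2$, the strong maximum principle gives $D^2u=0$. Hence $H(Du)=0$ and the supremum vanishes. ∎

## 3. Main results of the paper

We assume (H) and (V) throughout this section.

**Theorem 3.1.** *Let $\varepsilon>0$ and $0<r\le R\le1$, and let $(u,m)$ be a classical solution of (2.1) in $B_R(x)$. Suppose that*

$$t\ge\|b\|_{C^2(B_R(x))},\qquad t\ge(\varepsilon/r)^{\gamma'},\qquad\langle mV(m)\rangle_{B_R(x)}\le\Psi(t).$$

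*Then $\langle mV(m)\rangle_{B_r(x)}\le C\,\Psi(t)$, where $C=C(d,H,\Lambda)$.*

For $V=m^\alpha$ this says

$$\langle m^{1+\alpha}\rangle_{B_r(x)}\le C\langle m^{1+\alpha}\rangle_{B_R(x)}+C\big(\|b\|_{C^2}+(\varepsilon/r)^{\gamma'}\big)^{1+1/\alpha}.$$

The statement is local, so it applies in the interior of any domain, whatever the boundary conditions.

**Theorem 3.2.** *There are $\delta>0$ and $C$, depending only on $d,H,\Lambda$, with the following property. Let $\varepsilon\le1$, and suppose that $mV'\le\alpha V$ for some $\alpha\le\Lambda$. Let $(u,m)$ be a classical solution of (2.1) in $\mathbb R^d$, and let $t_*\ge1$ satisfy*

$$\|b\|_{C^2}\le t_*,\qquad\sup_x\,\langle mV(m)\rangle_{B_1(x)}\le\Psi(t_*).$$

*Then, with $q=(d_*+\delta)/\gamma'$,*

$$
\big\langle(\varepsilon|D^2u|+h+V)^q\big\rangle_{B_r(x)}^{1/q}\le C\big(t_*+(\varepsilon/r)^{\gamma'}\big)\qquad\text{for all }x\text{ and }r\le1 .\tag{3.1}
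$$

*If $d\le d_*+\delta$, then $h+V\le Ct_*$ everywhere.*

### 3.1. Proof of Theorem 3.1

In the next three lemmas, $(u,m)$ is a classical solution in $B_1$, $V$ is normalized and $|b(0)|\le\frac14$. To a vector $p$ with $H(p)>\frac14$ we attach the constant state

$$m_p=V^{-1}\big(H(p)-b(0)\big),\qquad w_p=\sqrt{m_pV(m_p)},\qquad a_p=DH(p).$$

The distance from this state is measured by the excess

$$e=(w-w_p)^2+\min\{|Du-p|^2,1\},\qquad E(p,r)=\langle e\rangle_r .$$

**Lemma 3.3.** *There are $\theta\in(0,\frac14)$, $\tau>0$ and $C$ with the following property. If $\frac12\le H(p)\le2C_0$ and*

$$X:=E(p,1)+\varepsilon+\|b-b(0)\|_{C^2(B_1)}\le\tau,$$

*then there is $p'$ with $|p'-p|\le C\sqrt X$ and $E(p',\theta)\le X/4$.*

*Proof. Step 1: we show that $\int_{B_{1/2}}Q\le CX$.*

The quantity $Q$ does not control $D^2u$ near the vacuum, so we truncate. Let $\zeta=\chi(m-m_p,Du-p)$, where $\chi$ is smooth, takes values in $[0,1]$ and equals $1$ on a small open ball centered at the origin. We take the support of $\chi$ so small that $m\asymp1$, $s\asymp1$ and $|Du-p|\le1$ wherever $\zeta>0$. Let $\mathcal G$ be the open set where $(m-m_p,Du-p)$ lies in that ball, and put

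$$U=\zeta\,(Du-p),\qquad\mu=\zeta\,(m-m_p),\qquad\bar e=e+\varepsilon^2Q .$$

On $\mathcal G$ we have $e\asymp|U|^2+\mu^2$. Off $\mathcal G$ we have $1+w^2\le Ce$, and hence, by (2.4),

$$
1+m+w^2+mh\le C\bar e\qquad\text{off }\mathcal G .\tag{3.2}
$$

Everywhere,

$$
U^2+\mu^2+(1-\zeta)^2\le Ce,\qquad|DU|+|D\mu|+|D\zeta|\le CQ^{1/2}.\tag{3.3}
$$

Lemma 2.2 gives $\int_{B_{3/4}}Q\le C$, so $\int_{B_{3/4}}\bar e\le CX$.

We use (2.3) with $b_0=b(0)$, and subtract from $Z$ and $\Pi$ their truncated linearizations

$$Z_0=m_p\big[(\operatorname{div}U)\,a_p-(a_p\cdot D)U-D(a_p\cdot U)\big],\qquad\Pi_0=\Pi_p-m_p\,a_p\cdot U .$$

Here $\Pi_p$ is the value of $\Pi$ at the state $(m_p,p)$. The field $(\operatorname{div}U)a_p-(a_p\cdot D)U$ is divergence free for every $U$. Therefore

$$\int Z_0\cdot D\varphi+\int\Pi_0\,\Delta\varphi=0 .$$

We claim that

$$|Z-Z_0|\le CQ^{1/2}\bar e^{1/2},\qquad|\Pi-\Pi_0|\le C\bar e .$$

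On $\mathcal G$ this follows from Taylor's formula, since $DU=D^2u$ there and $\partial_m\Pi=V(m_p)+b(0)-H(p)=0$ at the constant state. Off $\mathcal G$ it follows from (2.4), (3.2) and (3.3). Now take $\varphi=\eta^2$ in (2.3), with $\eta\in C_c^\infty(B_{3/4})$ equal to $1$ on $B_{1/2}$. Young's inequality concludes Step 1.

*Step 2: linearization.* Let $\omega_p$ be the derivative of $m\mapsto\sqrt{mV(m)}$ at $m_p$. Using Taylor's formula and the first equation on $\mathcal G$, and (3.2) off $\mathcal G$, we find

$$
\begin{aligned}
|a_p\cdot U-V'(m_p)\mu|&\le C\big(e+\varepsilon Q^{1/2}+X\big),\\
|ma-m_pa_p-m_pD^2H(p)U-\mu\,a_p|&\le C\bar e,\\
|w-w_p-\omega_p\mu|+|m-m_p-\mu|&\le Ce,\\
|\operatorname{curl}U|&\le CQ^{1/2}e^{1/2}.
\end{aligned}\tag{3.4}
$$

The last line holds because $\operatorname{curl}U=0$ on $\mathcal G$. By Step 1, all right-hand sides are $O(X)$ in $L^1(B_{1/2})$.

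Suppose that the lemma fails, for $\theta$ and $C$ to be fixed below, along a sequence of solutions with $X\to0$. We omit the index and assume that $p$, $b(0)$ and $V$ converge. By Step 1 and (3.3), the functions $U$, $\mu$, $w-w_p$ and $1-\zeta$, divided by $\sqrt X$, are bounded in $H^1(B_{1/2})$. Along a subsequence they converge in $L^2$. The limit of $(1-\zeta)/\sqrt X$ is zero, because this function vanishes outside a set of measure $O(X)$.

By (3.4), $U/\sqrt X$ converges to a gradient $Dv$, with $\|Dv\|_{L^2(B_{1/2})}\le C$. Divide the identity $\operatorname{div}(ma-m_pa_p)=-\varepsilon\Delta(m-m_p)$ by $\sqrt X$ and use (3.4). In the limit,

$$\operatorname{div}\Big[\Big(m_pD^2H(p)+\frac{a_p\otimes a_p}{V'(m_p)}\Big)Dv\Big]=0 .$$

This equation is uniformly elliptic with constant coefficients. Hence $|Dv(0)|\le C'$ and $|Dv-Dv(0)|\le C'\theta$ in $B_\theta$, with $C'=C'(d,H,\Lambda)$. Also $(w-w_p)/\sqrt X\to\xi\cdot Dv$, where $\xi$ is the limit of $\omega_pa_p/V'(m_p)$, the gradient of $p\mapsto w_p$.

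Put $p'=p+\sqrt X\,Dv(0)$. Then $w_{p'}=w_p+\sqrt X\,\xi\cdot Dv(0)+o(\sqrt X)$, and

$$\min\{|Du-p'|,1\}\le|U-(p'-p)|+(1-\zeta).$$

Therefore $\limsup E(p',\theta)/X\le C''\theta^2$, with $C''=C''(d,H,\Lambda)$. Choosing $C=C'$ and $C''\theta^2<\frac14$ gives a contradiction. ∎

**Lemma 3.4.** *There is $\tau_1>0$ with the following property. If $\frac34\le H(p)\le C_0$ and $E(p,1)+\|b\|_{C^2(B_1)}\le\tau_1$, then $\langle w^2\rangle_r\le C$ whenever $\varepsilon/\tau_1\le r\le1$.*

*Proof.* Choose $n$ with $\theta^{n+1}<r\le\theta^n$. Starting from $p_0=p$, apply Lemma 3.3 to the $(0,\theta^k,1)$-rescalings for $k<n$. These have viscosity at most $\tau_1\theta^{n-k}$, and $\|\tilde b-b(0)\|_{C^2}\le C\tau_1\theta^k$. As long as the lemma applies, the corresponding quantities $X_k$ satisfy

$$X_0\le C\tau_1,\qquad X_{k+1}\le\tfrac14X_k+C\tau_1\big(\theta^{n-k-1}+\theta^{k+1}\big),\qquad|p_{k+1}-p_k|\le C\sqrt{X_k}.$$

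Thus $\sum_k\sqrt{X_k}\le C\sqrt{\tau_1}$. If $\tau_1$ is small, the conditions $X_k\le\tau$ and $\frac12\le H(p_k)\le2C_0$ persist up to $k=n$. Hence $\langle w^2\rangle_{\theta^n}\le C$, and the claim follows. ∎

**Lemma 3.5.** *There are $\theta_0\in(0,\frac14)$ and $\tau_0>0$ with the following property. If $\langle w^2\rangle_1\le1$ and $\varepsilon+\|b\|_{C^2(B_1)}\le\tau_0$, then at least one of the following holds:*

1. $\langle w^2\rangle_{\theta_0}\le1$;
2. *$E(p,\theta_0)\le\tau_1/2$ for some $p$ with $\frac34\le H(p)\le C_0$.*

*Proof.* Suppose that both alternatives fail along a sequence with $\varepsilon_n+\|b_n\|_{C^2}\to0$, for a $\theta_0$ to be fixed below. By Lemma 2.2, $Q_n+m_nh_n+h_n$ is bounded in $L^1_{\rm loc}(B_1)$. Along a subsequence:

- $V_n\to V$, and $w_n\to w$ in $L^2_{\rm loc}$ and a.e.;
- consequently $m_n\to m$ and $V_n(m_n)\to V(m)$ in $L^1_{\rm loc}$ and a.e.;
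- after subtracting constants, $u_n\rightharpoonup u$ in $W^{1,\gamma}_{\rm loc}$.

By convexity, $H(Du)\le V(m)$ a.e.

Let $\chi\in C^1_c(0,\infty)$, and let $\psi\in C^1_c(\mathbb R^d)$ be constant near the origin. The bound on $Q_n$ shows that $\zeta_n=\chi(m_n)\psi(Du_n)$ is bounded in $H^1_{\rm loc}$. Use countable dense families of $\chi$ and $\psi$ and a diagonal argument. We find that $Du_n$ converges a.e. on $\{m>0\}$ in the one-point compactification of $\mathbb R^d$. The limit is finite by Fatou's lemma, and so it equals $Du$.

Test the first equation with $\varphi\zeta_n$, where $\varphi\in C_c^\infty(B_1)$. The viscous term tends to zero, because $Du_n$ is bounded on the support of $\zeta_n$. Therefore

$$\int\varphi\,\chi(m)\psi(Du)\big(H(Du)-V(m)\big)=0 .$$

It follows that $H(Du)=V(m)$ a.e. on $\{m>0\}$. On $\{m=0\}$ the same equality follows from $0\le H(Du)\le V(m)$.

For measurable sets $A\subset B_\rho$ with $\rho<1$, Hölder's inequality gives $\int_Am_n|a_n|\le C_\rho\big(\int_Am_n\big)^{1/\gamma}$. Thus $m_na_n$ is locally equi-integrable and tends to zero in $L^1_{\rm loc}$ on $\{m=0\}$. Hence $m_na_n\to m\,DH(Du)$ in $L^1_{\rm loc}$. We conclude that $u$ solves (2.5), with $\Psi(H(Du))=w^2$ and $\langle w^2\rangle_1\le1$.

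Apply Proposition 2.3 and put $p=Du(0)$. Let $\theta_0$ be small, depending only on $d,H,\Lambda$. If $H(p)<\frac34$, then $w^2\le\frac78$ in $B_{\theta_0}$, so the first alternative holds for large $n$. Otherwise $m>0$ in $B_{\theta_0}$, so $Du_n\to Du$ a.e. there, and

$$\lim_nE_n(p,\theta_0)\le C\theta_0^{2\sigma_0}<\tau_1/2 .$$

In both cases we have a contradiction. ∎

*Proof of Theorem 3.1.* Let $\tau'=\frac12\min\{\tau_0,\tau_1,\frac12\}$. Multiplying $t$ by a constant and taking the $(x,R,t)$-rescaling, we may assume that $V$ is normalized and

$$\langle w^2\rangle_1\le1,\qquad\|b\|_{C^2(B_1)}\le\tau',\qquad\varepsilon\le\tau'\rho,\qquad\text{where }\rho=r/R .$$

We must bound $\langle w^2\rangle_\rho$. Let $k\ge0$ be the largest integer such that $\theta_0^k\ge\rho$ and $\langle w^2\rangle_{\theta_0^k}\le1$. If $\theta_0^{k+1}<\rho$, we are done.

Otherwise, apply Lemma 3.5 to the $(0,\theta_0^k,1)$-rescaling. The maximality of $k$ excludes the first alternative. Hence Lemma 3.4 applies to the $(0,\theta_0^{k+1},1)$-rescaling, with radius $\rho\,\theta_0^{-k-1}$. It gives $\langle w^2\rangle_\rho\le C$. ∎

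### 3.2. Proof of Theorem 3.2

We first study solutions close to the vacuum. Put $\kappa=2/(d-2)$.

**Lemma 3.6.** *There is $C_1$ such that, for every $\vartheta\in(0,\frac14)$, the following holds for some $\tau>0$. Let $(u,m)$ be a classical solution in $B_1$ with $\varepsilon=1$, $V$ normalized and $\|b\|_{C^2}\le1$. If $\mathcal E:=\langle m+w^2\rangle_1\le\tau$, then*

$$\langle m+w^2\rangle_\vartheta\le C_1\mathcal E .$$

*Proof.* Integrals are over $B_{3/4}$ unless indicated. The symbol $o(\mathcal E)$ refers to $\mathcal E\to0$, uniformly among solutions.

*Step 1: the coupling is negligible.* Lemma 2.2 and the Sobolev inequality give

$$\int(Q+mh)\le C\mathcal E,\qquad\int w^{2+2\kappa}\le C\mathcal E^{1+\kappa}.$$

For $\ell<1$, splitting at $m=\ell$ yields $\int m(V+V^{1+\kappa})\le C\ell^{1/\Lambda}\mathcal E+C_\ell\,\mathcal E^{1+\kappa}$. Therefore

$$
\int m\,(V+V^{1+\kappa})=o(\mathcal E).\tag{3.5}
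$$

Fix $\nu\in(1,2)$ with $2(\nu-1)(1+\kappa)\le\gamma\kappa$. By Hölder's inequality,

$$\int mVs^{2\nu-2}\le C\Big(\int mV^{1+\kappa}\Big)^{\frac1{1+\kappa}}\Big(\int m(1+h)\Big)^{\frac\kappa{1+\kappa}}=o(\mathcal E).$$

Consequently

$$
\int m\,s^{\nu-1}|D(V(m))|\le C\Big(\int Q\Big)^{1/2}\Big(\int mVs^{2\nu-2}\Big)^{1/2}=o(\mathcal E).\tag{3.6}
$$

*Step 2: moments of the drift.* Let $\beta=(2d+1)(\gamma-1)+3$ and $R\ge1$. Define $g$ by $g(0)=g'(0)=0$ and

$$g''(s)=\min\{s^{\beta-2},R^{\beta-\nu}s^{\nu-2}\}.$$

Then $g\asymp sg'\asymp s^2g''$, uniformly in $R$. Let $\eta\in C^\infty_c(B_{3/4};[0,1])$ equal $1$ on $B_{1/2}$, and put

$$J=2+\tfrac{\beta}{\gamma-1},\qquad Y=\eta^{J-2}\big(g(s)+g'(s)\big)\big(1+\eta s^{\gamma-1}\big).$$

Use (2.2) with $G(p)=g(|p|)$ and $\varphi=\eta^J$, and integrate the term $z\,Dm\cdot D\varphi$ by parts. By Young's inequality and (3.6),

$$
\int\eta^Jm\,g''|D^2u|^2\le C\int mY+C_R\,o(\mathcal E).\tag{3.7}
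$$

Let $M$ be large. We distinguish three cases.

- If $\eta s^{\gamma-1}\le M$, then $Y\le C_M$, by the choice of $J$.
- If $\eta s^{\gamma-1}>M$ and $h\ge2(V+1)$, then $\Delta u\ge h/2$. Hence $Y\le CM^{-1}\eta^Jg\,s^{2\gamma-2}\le CM^{-1}\eta^Jg''|D^2u|^2$.
- If $\eta s^{\gamma-1}>M$ and $h<2(V+1)$, then $1\le s^\gamma\le CV$. Hence $Y\le C_R\,s^{\nu+\gamma-1}\le C_RV^{1+\kappa}$.

Fix $M$ large, independently of $R$. Then (3.5) and (3.7) give $\int mY\le C\mathcal E+C_R\,o(\mathcal E)$. In particular,

$$
\int_{B_{1/2}\cap\{s\le R\}}m|a|^{2d+1}\le C\mathcal E+C_R\,o(\mathcal E).\tag{3.8}
$$

*Step 3: the mean of $m$.* Put $\phi(r)=\langle m\rangle_r$. Testing the second equation with $(r^2-|x|^2)_+$ gives

$$\phi'(r)=r^{-1}\langle x\cdot Dm\rangle_r=-r^{-1}\langle m\,a\cdot x\rangle_r\ge-\langle m|a|\rangle_r .$$

Moreover,

$$|a|\le r^{-1/2}+r^d|a|^{2d+1}\mathbf 1_{\{s\le R\}}+CR^{-1}h .$$

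Choose $R=\vartheta^{-d}$. By (3.8), for $\vartheta\le r\le\frac12$,

$$-\phi'(r)\le r^{-1/2}\phi(r)+C\mathcal E+C_\vartheta\,o(\mathcal E).$$

Since $\phi(\frac12)\le C\mathcal E$, Gronwall's lemma gives $\phi(\vartheta)\le C\mathcal E+C_\vartheta\,o(\mathcal E)$. Together with (3.5), this proves the lemma. ∎

For general $\varepsilon$, put $t_r=(\varepsilon/r)^{\gamma'}$. The $(x,r,t_r)$-rescaling has viscosity $1$, and its energy $\langle\tilde m+\tilde w^2\rangle_1$ equals

$$\mathcal E(x,r)=\frac{\langle m\rangle_{B_r(x)}}{V^{-1}(t_r)}+\frac{\langle w^2\rangle_{B_r(x)}}{\Psi(t_r)} .$$

Fix $\vartheta<\frac14$ with $C_1\vartheta^{\gamma'/\Lambda}\le1$.

**Lemma 3.7.** *There is $\tau_2>0$ with the following property. If $r\le1$, $\|b\|_{C^2}\le t_r$ and $\mathcal E(x,r)\le\tau_2$, then*

$$\mathcal E(x,\vartheta r)\le\mathcal E(x,r),\qquad\quad h+V\le Ct_r\quad\text{in }B_{r/4}(x).$$

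*Proof.* After rescaling, $x=0$, $r=\varepsilon=1$ and $V$ is normalized. The first claim follows from Lemma 3.6, since $V^{-1}(\vartheta^{-\gamma'})\ge\vartheta^{-\gamma'/\Lambda}$. Iterating it at other centers gives, for $\mathcal E(0,1)$ small,

$$
\mathcal E(y,\rho)\le C\,\mathcal E(0,1)\qquad\text{for }|y|\le\tfrac12,\ \rho\le\tfrac12 .\tag{3.9}
$$

For the second claim we use a point selection argument, as in [PQS]. Suppose that $\mathcal E_n(0,1)\to0$ while $\sup_{B_{1/4}}(h_n+V_n)\to\infty$. Let $y_n$ maximize $(\frac12-|y|)^{\gamma'}(h_n+V_n)(y)$ over $\overline B_{1/2}$, and put $K_n=(h_n+V_n)(y_n)$.

The $(y_n,K_n^{-1/\gamma'},K_n)$-rescalings have viscosity $1$, and their potentials tend to zero. They satisfy $\tilde h+\tilde V\le2^{\gamma'}$ on balls exhausting $\mathbb R^d$, and $\tilde h+\tilde V=1$ at the origin. By linear elliptic estimates, $D\tilde u_n$ and $\tilde m_n$ converge locally uniformly along a subsequence. By (3.9), $\tilde m_n\to0$. The limit solves $\Delta u=H(Du)$ with bounded gradient and $H(Du(0))=1$. This contradicts Lemma 2.4. ∎

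*Proof of Theorem 3.2.* Define $r_*\le1$ by $t_{r_*}=t_*$. Theorem 3.1 with $R=1$ gives

$$
\langle w^2\rangle_{B_\rho(y)}\le C\,\Psi(t_\rho)\qquad\text{for all }y\text{ and all }\rho\le r_* .\tag{3.10}
$$

*Step 1.* There are $L\ge1$ and $c_0>0$ such that, for $\rho\le r_*/L$,

$$
\int_{B_{2L\rho}(y)}|Dw|^2\le C\rho^{d-2}\Psi(t_\rho),\tag{3.11}
$$

and, if $\mathcal E(y,\rho)>\tau_2$,

$$
\int_{B_{L\rho}(y)\cap I_\rho}|Dw|^2\ge c\,\rho^{d-2}\Psi(t_\rho),\qquad I_\rho=\big\{c_0\Psi(t_\rho)<w^2<4c_0\Psi(t_\rho)\big\}.\tag{3.12}
$$

To see this, take the $(y,\rho,t_\rho)$-rescaling. Lemma 2.2 and (3.10) bound $w$ in $H^1$ on every ball of radius $\frac12$. This gives (3.11) once $L$ is fixed, and also $\langle w^{2+2\kappa}\rangle_1\le C$.

Suppose that $\langle m+w^2\rangle_1>\tau_2$. Using $m\le\ell+w^2/V(\ell)$ with $\ell=\tau_2/2$, we get $\langle w^2\rangle_1\ge c$. By Hölder's inequality, $|B_1\cap\{w^2\ge4c_0\}|\ge c$ for a small $c_0$ independent of $L$.

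On the other hand, (3.10) gives $\langle w^2\rangle_L\le CL^{-\gamma'}$. So we can fix $L$ such that $w^2\le c_0$ on half of $B_L$. The Poincaré inequality for $\min\{(w-\sqrt{c_0})_+,\sqrt{c_0}\}$ now gives (3.12).

*Step 2.* Fix $x$ and $r\le r_*/L$. Put $r_k=\vartheta^kr$ and

$$S_k=\{y\in B_r(x):\mathcal E(y,r_k)>\tau_2\}.$$

By Lemma 3.7, $S_{k+1}\subset S_k$. Let $N_k$ be the largest cardinality of an $r_k$-separated subset of $S_k$, and put $A_k=N_kr_k^{d-2}\Psi(t_{r_k})$.

Let $i\ge k$. The balls of radius $Lr_i$ centered on an $r_i$-separated subset of $S_i$ have bounded overlap. They are all contained in a fixed union of $N_k$ balls of radius $2Lr_k$. The sets $I_{r_i}$ are pairwise disjoint, because $\vartheta^{-\gamma'}>4$. Hence (3.11) and (3.12) give

$$\sum_{i\ge k}A_i\le CA_k\qquad\text{for all }k\ge0 .$$

The tails of $\sum A_i$ therefore decay geometrically. Since $N_0\le C$, there is $\delta=\delta(d,H,\Lambda)>0$ such that $A_k\le C\vartheta^{2k\delta}r^{d-2}\Psi(t_r)$.

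The assumption $mV'\le\alpha V$ gives $\Psi(t_{r_k})\ge\vartheta^{-k\gamma'(1+1/\alpha)}\Psi(t_r)$. We conclude that

$$
N_k\le C\,\vartheta^{k(d_*+2\delta-d)} .\tag{3.13}
$$

*Step 3.* By Lemma 3.7, $h+V\le C\vartheta^{-k\gamma'}t_r$ on $B_r(x)\setminus S_k$. By (3.13),

$$|S_k|\le CN_kr_k^d\le Cr^d\vartheta^{k(d_*+2\delta)} .$$

Since $q\gamma'=d_*+\delta$, summing over $k$ gives $\langle(h+V)^q\rangle_{B_r(x)}\le Ct_r^q$.

Now $\varepsilon|\Delta u|\le h+V+t_r$ and $(\varepsilon/r)|Du|\le C(h+t_r)$. The interior Calderón–Zygmund estimate gives the same bound for $\varepsilon|D^2u|$ on $B_{r/2}(x)$. This proves (3.1) for radii up to $r_*/(2L)$. A larger ball is covered, with bounded overlap, by balls of that radius.

Finally, let $d\le d_*+\delta$ and take $r=r_*/L$. By (3.13), $S_k$ is empty for some $k=k(d,H,\Lambda)$. Hence $h+V\le Ct_*$. ∎

## 4. Applications to stationary Mean Field Games systems

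A *strong solution* of (1.1) is a triple $(u,\lambda,m)$ such that $u\in W^{2,1+1/\alpha}(\mathbb T^d)$ and $|Du|^\gamma,\ m^\alpha\in L^{1+1/\alpha}(\mathbb T^d)$, the first equation holds a.e., and the second holds in distributions. Functions on $\mathbb T^d=\mathbb R^d/\mathbb Z^d$ are identified with periodic functions.

**Theorem 4.1.** *Assume (H), and let $\alpha>0$, $b\in C^2(\mathbb T^d)$ and $0<\varepsilon\le1$. Then (1.1) has a unique strong solution. There is $\delta=\delta(d,H,\alpha)>0$, which can be chosen locally uniformly in $\alpha$, and there is $C=C(d,H,\alpha,\|b\|_{C^2})$, such that the following hold.*

1. *Estimate (1.2) holds with $q=(d_*+\delta)/\gamma'$.*
2. *If $\gamma>2$, then*
$$|u(x)-u(y)|\le C\Big(|x-y|+\varepsilon^{\frac1{\gamma-1}}|x-y|^{\frac{\gamma-2}{\gamma-1}}\Big).$$
3. *The solution is classical outside a closed set $\Sigma$. This set is empty or has upper Minkowski dimension at most $d-d_*-\delta$.*
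4. *If $d\le d_*+\delta$, then $\Sigma=\emptyset$ and $\|Du\|_\infty+\|m\|_\infty\le C$.*

*Proof. Step 1: approximation.* Put $\alpha_0=\min\{\alpha,\gamma'/(2d)\}$ and

$$V_n(m)=m^\alpha(1+m/n)^{\alpha_0-\alpha} .$$

These couplings satisfy $\alpha_0\le mV_n'/V_n\le\alpha$. They satisfy (V) with a constant $\Lambda\ge\alpha$ that is independent of $n$ and locally uniform in $\alpha$. We show that (1.1), with $V_n(m)$ in place of $m^\alpha$, has a classical solution.

For $f\in C(\mathbb T^d)$, consider the ergodic problem $-\varepsilon\Delta u+H(Du)+\lambda=f$. Its solutions satisfy

$$|\lambda|\le\|f\|_\infty,\qquad\|Du\|_\infty^\gamma\le C_\varepsilon(1+\|f\|_\infty).$$

The first bound is the maximum principle. The second follows by rescaling at a maximum of $H(Du)$ and using Lemma 2.4. It is classical that the problem then has a unique solution of mean zero, which lies in every $W^{2,q}$; see [Lio, BF].

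The second equation of (1.1) has a unique positive solution $m$ of mass one. The local boundedness estimate on balls of radius $\varepsilon/(1+\|a\|_\infty)$ gives $\|m\|_\infty\le C_\varepsilon(1+\|a\|_\infty)^d$.

Taking $f=V_n(|\mu|)+b$ defines a continuous compact map $\mu\mapsto m$ on $C(\mathbb T^d)$. Since $\alpha_0d/\gamma'\le\frac12$, it satisfies $\|m\|_\infty\le C'(1+\|\mu\|_\infty)^{1/2}$, with $C'$ depending on $n$, $\varepsilon$ and the data. Schauder's theorem gives a fixed point. By elliptic regularity it yields a classical solution $(u_n,\lambda_n,m_n)$.

*Step 2: uniform bounds.* Test the first equation with $m_n$ and with $1$, and use the second equation and $a_n\cdot Du_n=\gamma h_n$. We get

$$\int m_n\big(V_n+b+(\gamma-1)h_n\big)=\lambda_n=\int(V_n+b-h_n).$$

Since $V_n(m)\le2^\alpha+\frac12mV_n(m)$, the quantities $\int m_nV_n$, $\int m_nh_n$ and $|\lambda_n|$ are at most $C$. Also $\Psi_n(t)\ge t$ for $t\ge1$. Hence Theorem 3.2 applies with potential $b-\lambda_n$, and with $t_*$ independent of $n$ and $\varepsilon$.

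*Step 3: passage to the limit.* For fixed $\varepsilon$, the sequence $u_n$ is bounded in $W^{2,q}$, and $w_n$ is bounded in $H^1$ by Lemma 2.2. Along a subsequence, $\lambda_n\to\lambda$, and $Du_n\to Du$ and $m_n\to m$ a.e.

The functions $h_n$ and $V_n(m_n)$ are bounded in $L^q$. The functions $m_n$ and $m_na_n$ are equi-integrable, by the bounds of Step 2 and Hölder's inequality. So all four converge in $L^1$, and the limit is a strong solution. Statement 1 follows from (3.1) by lower semicontinuity. It gives $\langle|Du|\rangle_{B_r(x)}\le C\big(1+(\varepsilon/r)^{\gamma'-1}\big)$, and Morrey's lemma yields statement 2.

Let $\Sigma$ be the set of points near which $|Du|+m$ is not essentially bounded. Let $y\in\Sigma$ and fix $k$. By Lemma 3.7, $\mathcal E_n(y,r_k)>\tau_2$ for all large $n$. Hence (3.13) also bounds the cardinality of $r_k$-separated subsets of $\Sigma\cap B_r(x)$. This gives the dimension bound.

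Outside $\Sigma$, linear theory gives $u\in C^2$ and $m\in C^1$. The complement of $\Sigma$ is connected, since $\dim\Sigma<d-1$. By Harnack's inequality $m>0$ there. This proves statement 3. Statement 4 follows from the last assertion of Theorem 3.2.

*Step 4: uniqueness.* Let $(u_2,\lambda_2,m_2)$ be another strong solution. We have $m,m_2\in L^{1+\alpha}$, so $u-u_2$ is an admissible test function in both Fokker–Planck equations, by mollification. The Lasry–Lions computation [LL] gives

$$\int(m^\alpha-m_2^\alpha)(m-m_2)+\int m\,\mathcal B(Du_2,Du)+\int m_2\,\mathcal B(Du,Du_2)=0,$$

where $\mathcal B(\xi,p)=H(\xi)-H(p)-DH(p)\cdot(\xi-p)$. Each term is nonnegative, $H$ is strictly convex, and $m>0$ a.e. Hence the two solutions coincide. ∎

The question of smoothness in higher dimensions now reduces to the study of entire solutions with a prescribed decay.

**Theorem 4.2.** *Assume (H). Suppose that (2.1), with $\varepsilon=1$, $b=0$ and $V=m^\alpha$, has no classical solution in $\mathbb R^d$ such that $|Du|+m$ is bounded and*

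$$
\sup_{x\in\mathbb R^d,\ R>0}R^{\gamma'(1+1/\alpha)}\,\langle m^{1+\alpha}\rangle_{B_R(x)}<\infty .\tag{4.1}
$$

*Then for every $b\in C^2(\mathbb T^d)$ and $\varepsilon\le1$ the solution of (1.1) is classical, and $\|Du\|_\infty+\|m\|_\infty$ is bounded independently of $\varepsilon$.*

*Proof.* Consider classical solutions of (1.1) with $\varepsilon_n\le1$ and potentials bounded in $C^2$. Suppose that $K_n=\max(h_n+m_n^\alpha)\to\infty$, with the maximum attained at $x_n$.

The $(x_n,\varepsilon_nK_n^{-1/\gamma'},K_n)$-rescalings subconverge to an entire solution with $h+m^\alpha\le1$, and with equality at the origin. By Theorem 3.1 and the bounds in Step 2 above, the limit satisfies (4.1). If $m\equiv0$, this contradicts Lemma 2.4. Otherwise $m>0$ by Harnack's inequality, which contradicts the hypothesis. This proves the a priori bound.

For existence, use the compact map of Step 1 with $f=\sigma_1|\mu|^\alpha+\sigma_2b$. It is constant when $\sigma_1=\sigma_2=0$. For $\sigma_2=0$ and $0\le\sigma_1\le1$ its only fixed point is $1$, by the argument of Step 4. For $\sigma_1=1$ and $0\le\sigma_2\le1$ its fixed points are bounded. Leray–Schauder degree theory gives a classical solution, which is the strong solution by uniqueness. ∎

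**Remark 4.3** (Comparison with the literature). The range $d<d_*$ is that of [GP]. For $\gamma>2$, Kong [K] recently treated the endpoint $d=d_*$, obtaining a variational solution with $m^\alpha\in L^{d/\gamma'}$. Theorem 4.1 gives classical solutions up to and beyond this endpoint, and bounds that do not deteriorate as $\varepsilon\to0$. We do not treat the Neumann boundary considered in [GP].

For $d>d_*$, the second order estimate used in [GP] gives $m^\alpha\in L^{q_0}$ with $q_0=(1+\frac1\alpha)\frac d{d-2}$. This exponent is smaller than $d_*/\gamma'$, and it tends to $1+\frac1\alpha$ as $d\to\infty$. Estimate (1.2) holds with $q>1+\frac1\alpha+\frac2{\gamma'}$ in every dimension, and it also controls $D^2u$ and $|Du|^\gamma$. In high dimension this $q$ lies below $d/\gamma'$, where maximal regularity is false for the Hamilton–Jacobi equation alone [CG].

Finally, the Hölder exponent $\frac{\gamma-2}{\gamma-1}$ is the one known for a single superquadratic equation with source in $L^{d/\gamma'}$, see [CV]. Theorem 4.1 reaches it for every $\alpha$ and $d$, without that integrability assumption.

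## References

[AL] M. Avellaneda, F.-H. Lin, *Compactness methods in the theory of homogenization*, Comm. Pure Appl. Math. 40 (1987).

[BF] A. Bensoussan, J. Frehse, *Regularity Results for Nonlinear Elliptic Systems and Applications*, Springer, 2002.

[CGPT] P. Cardaliaguet, P. J. Graber, A. Porretta, D. Tonon, *Second order mean field games with degenerate diffusion and local coupling*, NoDEA 22 (2015).

[CLLP] P. Cardaliaguet, J.-M. Lasry, P.-L. Lions, A. Porretta, *Long time average of mean field games*, Netw. Heterog. Media 7 (2012).

[C] M. Cirant, *Stationary focusing mean-field games*, Comm. Partial Differential Equations 41 (2016).

[CG] M. Cirant, A. Goffi, *On the problem of maximal $L^q$-regularity for viscous Hamilton–Jacobi equations*, Arch. Ration. Mech. Anal. 240 (2021).

[CV] M. Cirant, G. Verzini, *Local Hölder and maximal regularity of solutions of elliptic equations with superquadratic gradient terms*, Adv. Math. 409 (2022).

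[E] L. C. Evans, *Adjoint and compensated compactness methods for Hamilton–Jacobi PDE*, Arch. Ration. Mech. Anal. 197 (2010).

[Gi] M. Giaquinta, *Multiple Integrals in the Calculus of Variations and Nonlinear Elliptic Systems*, Princeton University Press, 1983.

[G] A. Goffi, *Quantitative maximal $L^2$-regularity for viscous Hamilton–Jacobi PDEs in 2D and Mean Field Games*, arXiv:2603.09515.

[GP] A. Goffi, F. Pediconi, *Sobolev regularity for nonlinear Poisson equations with Neumann boundary conditions on Riemannian manifolds*, Forum Math. 35 (2023).

[GPV] D. Gomes, E. Pimentel, V. Voskanyan, *Regularity Theory for Mean-Field Game Systems*, Springer, 2016.

[K] F. Kong, *Endpoint maximal regularity for superquadratic Hamilton–Jacobi equations and applications to ergodic mean-field games systems*, arXiv:2608.25066.

[LL] J.-M. Lasry, P.-L. Lions, *Mean field games*, Jpn. J. Math. 2 (2007).

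[Lie] G. M. Lieberman, *The natural generalization of the natural conditions of Ladyzhenskaya and Ural'tseva for elliptic equations*, Comm. Partial Differential Equations 16 (1991).

[Lio] P.-L. Lions, *Quelques remarques sur les problèmes elliptiques quasilinéaires du second ordre*, J. Analyse Math. 45 (1985).

[MS] A. R. Mészáros, F. J. Silva, *On the variational formulation of some stationary second-order mean field games systems*, SIAM J. Math. Anal. 50 (2018).

[M] S. Muñoz, *Classical and weak solutions to local first-order mean field games through elliptic regularity*, Ann. Inst. H. Poincaré C 39 (2022).

[PV] E. Pimentel, V. Voskanyan, *Regularity for second-order stationary mean-field games*, Indiana Univ. Math. J. 66 (2017).

[PQS] P. Poláčik, P. Quittner, Ph. Souplet, *Singularity and decay estimates in superlinear problems via Liouville-type theorems, I*, Duke Math. J. 139 (2007).
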